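\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathfrak X}
\newcommand{\R}{\mathcal R}
\newcommand{\rate}{\mathsf r}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nuc}{\mathrm{nuc}}

\title{Outlier-robust sparse and low-rank regression without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thompson showed that penalized regression with the sorted Huber loss has error
of order $r_n+\sqrt{\log(1/\delta)/n}+\epsilon\log(1/\epsilon)$ when a fraction
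$\epsilon$ of the labels is adversarial. Here $r_n$ is the uncontaminated sparse
or low-rank rate, the data are subgaussian, the noise may depend on the
features, and the tuning does not depend on $\epsilon$ or $\delta$. We give a
short proof that covers the $\ell_1$, Slope and nuclear norms at once. A sampling
lemma, proved with H\"older's inequality, replaces generic chaining and peeling,
so only the scalar inequalities of Hoeffding and Bernstein are needed. One
convexity argument replaces the two-stage analysis on augmented cones. We also
correct the power of the subgaussian constant in the original sample size
condition, and show by an example that the correction is necessary.
\end{abstract}

\section{Introduction}

Since Huber \cite{huber}, a standard defence against outliers has been to fit a
convex loss of linear growth. In high-dimensional regression with clean features
and corrupted labels, a norm penalty added to such a loss gives nearly optimal
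estimators \cite{DT,chinot}. The main result of Thompson
\cite[Theorems 4.1 and 4.2]{T20} establishes this for a sorted version of Huber's
loss, with three features that we retain.
\begin{itemize}
\item[(a)] \emph{Adaptation.} The sparsity or rank and the number of outliers are
unknown. The adversary sees the whole sample.
\item[(b)] \emph{Dependent noise.} The noise is only required to be uncorrelated
with the features.
\item[(c)] \emph{Subgaussian deviations.} The term $\log(1/\delta)$ is added to
the effective dimension, and one estimator serves all confidence levels.
\end{itemize}
The original proof obtains these from concentration inequalities for general
subgaussian classes. We show that an elementary argument suffices.

Section~\ref{s:frame} sets up the problem, Section~\ref{s:related} compares the
proof with earlier ones, and Section~\ref{s:results} states the results. After
the discussion in Section~\ref{s:disc}, the proofs occupy
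Sections~\ref{s:proof}--\ref{s:example} and the Appendix.

\section{Framework}\label{s:frame}

We identify $\re^p$ with $\re^{d_1\times d_2}$; vectors correspond to $d_2=1$.
The Euclidean (Frobenius) inner product and norm are $\ip{\cdot}{\cdot}$ and
$\|\cdot\|_2$. For a random variable $U$ we write $|U|_q=(\E|U|^q)^{1/q}$ and
$|U|_{\psi_2}=\inf\{c>0:\E e^{U^2/c^2}\le2\}$. The symbol $\lesssim$ hides an
absolute constant.

\subsection{Sparse and trace regression}

Let $(X,\xi)\in\re^p\times\re$ be a centered pair with $\E[\xi X]=0$, and put
$\|V\|_\Pi=(\E\ip XV^2)^{1/2}$.

\begin{assumption}[Label contamination]\label{a:cont}
The pairs $(X_i,\xi_i)$, $i\le n$, are iid copies of $(X,\xi)$. We observe $X_i$
and $y_i=\ip{X_i}{B^*}+\xi_i+\sqrt n\,\theta_i^*$. The vector $\theta^*$ may
depend on the sample and has at most $o=\epsilon n\le n/2$ nonzero entries.
\end{assumption}

\begin{assumption}[Subgaussian data]\label{a:sg}
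For some $L\ge1$, $|\ip XV|_{\psi_2}\le L\|V\|_\Pi$ for all $V$. Moreover,
$\sigma:=|\xi|_{\psi_2}\in(0,\infty)$.
\end{assumption}

The Slope norm \cite{slope} on $\re^P$ is
\[
\|v\|_\sharp=\sum_{j\le P}\omega_jv_j^\sharp,\qquad \omega_j=\sqrt{\log(AP/j)},
\]
where $v_1^\sharp\ge\dots\ge v_P^\sharp$ are the sorted values $|v_j|$. The
constant $A\ge2$ is fixed, and may differ between the loss and the penalty. The
sorted Huber loss on $\re^n$ is
\[
H(x)=\min_{\theta\in\re^n}\ \tfrac12\|x-\theta\|_2^2+\tau\|\theta\|_\sharp .
\]
With $\X V=(\ip{X_i}V/\sqrt n)_{i\le n}$, the estimator is any
\begin{equation}\label{e:est}
\hat B\in\operatorname*{argmin}_{B\in\re^p}\ H\big(y/\sqrt n-\X B\big)+\lambda\R(B).
\end{equation}

\subsection{Penalties and restricted eigenvalues}

In the sparse case, $B^*$ is supported on a set $J$ of size $s\ge1$, and
$\rho=\max_j\|e_j\|_\Pi$. In the low-rank case, $B^*$ has rank $r\ge1$, and
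$\rho=\sup\|ab^\top\|_\Pi$ over unit vectors $a,b$. In that case
$\mathcal P^\perp V$ denotes $V$ multiplied on the left and right by the
projections onto the orthogonal complements of the column and row spaces of
$B^*$. Each penalty has a head $h$, a tail $t$ and two parameters $k,D$:
\begin{center}
\begin{tabular}{lllll}
\toprule
$\R$ & $h(V)$ & $t(V)$ & $k$ & $D$\\
\midrule
$\|\cdot\|_1$ & $\|V_J\|_1$ & $\|V_{J^c}\|_1$ & $s$ & $\log(2p)$\\[2pt]
$\|\cdot\|_\sharp$ & $\sum_{j\le s}\omega_jV_j^\sharp$ &
 $\sum_{j>s}\omega_jV_j^\sharp$ & $\sum_{j\le s}\omega_j^2$ & $1$\\[2pt]
$\|\cdot\|_\nuc$ & $\|V-\mathcal P^\perp V\|_\nuc$ &
 $\|\mathcal P^\perp V\|_\nuc$ & $2r$ & $d_1+d_2$\\
\bottomrule
\end{tabular}
\end{center}
The effective dimension $S=kD$ is thus $s\log(2p)$, at most $s\log(eAp/s)$, and
$2r(d_1+d_2)$, respectively. The restricted eigenvalue constant, assumed finite,
is
\[
\mu=\sup\big\{\|V\|_2/\|V\|_\Pi:\ V\ne0,\ t(V)\le3h(V)\big\}.
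\]
This cone is contained in the one used in \cite{T20}, so our $\mu$ is no larger
than the constant there. The cone contains a coordinate vector or a unit rank-one
matrix, so $\rho\mu\ge1$.

\section{Contributions and related work}\label{s:related}

\subsection{Robust sparse and low-rank regression}

Dalalyan and Thompson \cite{DT} treated Huber's loss with Gaussian data in two
stages. They first bound the joint error in $(B,\theta)$ and then improve the
bound for $B$. The proof in \cite{T20} follows this plan. It also uses Dirksen's
bound for the quadratic process \cite{dirksen}, a Chevet inequality deduced from
the majorizing measure theorem, a new chaining bound for the multiplier process,
and three peeling lemmas. The sequel \cite{T23} covers a larger model and again
rests on product, Chevet and multiplier inequalities.

Other analyses concern different estimators and hypotheses. Minsker, Ndaoud and
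Wang \cite{MNW} study a square-root variant for sparse vectors, with noise
independent of the design. Chinot \cite{chinot} and Sasai and Fujisawa
\cite{SF20,SF25} study the ordinary Huber loss and obtain a smaller logarithmic
factor in $\epsilon$. They need further conditions on the noise, such as a local
Bernstein condition or a Huber score uncorrelated with the design.

\subsection{Comments on the proofs}

Our proof has two steps. The first is Lemma~\ref{l:sample}, which turns a moment
bound in each fixed direction into a bound in all directions. It applies to any
random seminorm, so a bilinear form is handled by applying it twice. This gives
all the design properties we need. The bounds are homogeneous from the start, so
there is nothing to peel.

The lemma builds on Maurey's empirical method \cite{pisier}. For the $\ell_1$
norm, that method underlies the reduction and transfer principles of Rudelson and
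Zhou \cite{RZ} and Oliveira \cite{oliveira}. The closest statement we know is
Bellec's bound for a convex function on a simplex intersected with an ellipsoid
\cite{bellec}. A plain count of Maurey's averages loses a logarithm for the Slope
norm. We avoid the loss by sampling atoms whose heights are the Slope weights,
and by using a change of measure in the spirit of PAC-Bayesian bounds
\cite{catoni} in place of the count. For Gaussian linear forms, an inequality of
this shape is due to Bellec, Lecu\'e and Tsybakov \cite{BLT}. What we add is the
direct proof, from a single moment and for any covariance.

The second step, Proposition~\ref{p:det}, examines one point of the segment from
$B^*$ to $\hat B$. This is a familiar localization for convex losses; see
\cite{SZF,chinot}. The useful observation here is that the moment order in
Lemma~\ref{l:sample} can be chosen to encode the whole target rate, contamination
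included. The effect of the outliers is then absorbed in one pass.

\section{Formal results}\label{s:results}

For $\delta\in(0,1)$ define, with $0\log(1/0)=0$,
\[
\rate=\rho\mu\sqrt{\frac Sn}+\sqrt{\frac{\log(1/\delta)}n}+\epsilon\log\frac1\epsilon .
\]

\begin{theorem}[Robust sparse and trace regression]\label{t:main}
There is an absolute constant $C_0$ with the following property. Grant
Assumptions~\ref{a:cont} and~\ref{a:sg}, let $\R$ be any of the three penalties,
fix $c_\lambda,c_\tau\ge C_0$, and take
\begin{equation}\label{e:tune}
\lambda=c_\lambda\,\sigma L\rho\sqrt{D/n},\qquad \tau=c_\tau\,\sigma/\sqrt n .
\end{equation}
There are $c,C>0$, depending only on $c_\lambda$, $c_\tau$ and $A$, such that if
$L^2\rate\le c$, then with probability at least $1-\delta$ every solution of
\eqref{e:est} satisfies
\[
\|\hat B-B^*\|_\Pi\le C\sigma L\,\rate,\qquad
\lambda\R(\hat B-B^*)\le C\sigma^2L^2\,\rate^2 .
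\]
\end{theorem}

Up to constants, the hypothesis $L^2\rate\le c$ consists of the three conditions
\begin{equation}\label{e:three}
n\ge C'L^4\rho^2\mu^2S,\qquad \delta\ge e^{-c'n/L^4},\qquad
L^2\epsilon\log(1/\epsilon)\le c' .
\end{equation}

\begin{remark}[Relation to the original statement]\label{r:compare}
The estimator and tuning are those of \cite[Theorems 4.1 and 4.2]{T20}, where
$\sigma\ge1$ is assumed.\footnote{The weights of the Slope penalty are misprinted
in \cite{T20} without the square root, which appears in \cite{T23}. The constant
$\rho_N$ of \cite{T20} equals $\rho/2$.} Our error bound omits the second-order
terms of that paper, and has $\sigma L$ in place of $\sigma^2L$ in the
contamination term. Our conditions on $\delta$ and $\epsilon$ follow from those
made there.

The sample size condition is printed in \cite{T20} as
$n\ge C\sigma^2L^2\rho^2\mu(B^*)^2S$, for some constant $\mu(B^*)$.
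Theorem~\ref{t:main} therefore implies both theorems as worded, with
$\mu(B^*)=\max\{1,L/\sigma\}\,\mu$. A remark in \cite{T20} identifies $\mu(B^*)$
with the restricted eigenvalue constant itself. Theorem~\ref{t:main} gives this
reading too whenever $L\lesssim\sigma$, in particular when $L$ is an absolute
constant. For unrestricted $L$ this reading is false, as the next proposition
shows.
\end{remark}

\begin{proposition}[The factor $L^4$ is necessary]\label{p:example}
Fix $c_\lambda,c_\tau>0$ and $A$. There is $c''>0$ such that the following holds
for arbitrarily large $L$, every $p$ and each of the three penalties. There is a
pair $(X,\xi)$ satisfying Assumption~\ref{a:sg}, with $d_2=1$ and
$\rho=\mu=\sigma=1$, such that if $\epsilon=0$, $B^*=be_1$ with $b>0$, and
$n\le c''L^4S$, then the estimator tuned by \eqref{e:tune} satisfies
\[
\mathbb P\big(\|\hat B-B^*\|_\Pi\ge b/3\big)\ge1/2 .
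\]
\end{proposition}

For large $L$ and $p$, there are sample sizes $n\le c''L^4S$ that satisfy all the
conditions printed in \cite{T20} with $\delta=1/4$ and $\mu(B^*)=1$. Letting
$b\to\infty$ contradicts the bound claimed there. The slip occurs when the
hypotheses of the deterministic bound are verified: condition (iv) of
\cite[Proposition 2]{T20} itself requires the factor $L^4$. The sample size
condition for matrix decomposition in \cite{T23} also carries $L^4$.

\section{Discussion}\label{s:disc}

Theorem~\ref{t:main} needs no chaining because its penalties are either Slope
norms or, up to a factor of two, linear images of an $\ell_1$ norm. We do not
recover the multiplier and product inequalities of \cite{T20} for arbitrary
subgaussian classes. That paper also has separate theorems on matrix
decomposition and matrix completion, for other estimators, which we do not
consider.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

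Write $\zeta=(\xi_i/\sqrt n)_{i\le n}$ and
$\Omega^2=\sum_{i\le o}\log(An/i)\le o\log(eAn/o)$. For positive integers $q,m$,
to be chosen in Section~\ref{ss:end}, put $\alpha=\sqrt{q/n}$,
$\beta=\sqrt{m/n}$ and
\[
N(V)=\|V\|_\Pi+\rho\sqrt{D/q}\;\R(V),\qquad
M(u)=\|u\|_2+\|u\|_\sharp/\sqrt m .
\]
These are norms on $\re^p$ and $\re^n$.

\subsection{Design properties and cones}

\begin{definition}
The sample is \emph{$K$-regular} if, for all $V\in\re^p$ and $u\in\re^n$,
\begin{align}
\big|\|\X V\|_2^2-\|V\|_\Pi^2\big|&\le KL^2\alpha\,N(V)^2,\label{e:P1}\\
|\ip\zeta{\X V}|&\le K\sigma L\alpha\,N(V),\label{e:P2}\\
|\ip u{\X V}|&\le KL\beta\,M(u)N(V),\label{e:P3}\\
|\ip u\zeta|&\le K\sigma\beta\,M(u).\label{e:P4}
\end{align}
\end{definition}

The next lemma is standard \cite{NRWY,BLT}; we include the proof.

\begin{lemma}\label{l:pen}
For all $V\in\re^p$ and $u\in\re^n$,
\begin{align}
\R(B^*)-\R(B^*+V)&\le\tfrac32\mu\sqrt k\,\|V\|_\Pi-\tfrac12\R(V),\label{e:penB}\\
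\|\theta^*\|_\sharp-\|\theta^*+u\|_\sharp&\le2\Omega\|u\|_2-\|u\|_\sharp .\label{e:penT}
\end{align}
\end{lemma}

\begin{proof}
For each penalty,
\begin{equation}\label{e:ht}
\R(V)\le h(V)+t(V),\qquad h(V)\le\sqrt k\,\|V\|_2,\qquad
\R(B^*)-\R(B^*+V)\le h(V)-t(V).
\end{equation}
The first two are the triangle and Cauchy--Schwarz inequalities; note that
$V-\mathcal P^\perp V$ has rank at most $2r$. For the $\ell_1$ and nuclear norms,
the third holds because $\R$ is additive on $B^*$ and $V_{J^c}$, or on $B^*$ and
$\mathcal P^\perp V$. For the Slope norm, list the indices in $J$ by decreasing
$|B_j^*|$, and then the others by decreasing $|V_j|$. In this order
$|V_j|\ge V_j^\sharp$ for $j>s$, so the rearrangement inequality gives
\[
\R(B^*+V)\ge\sum_j\omega_j|B_j^*+V_j|\ge\R(B^*)-h(V)+t(V).
\]
By \eqref{e:ht}, the left side of \eqref{e:penB} is at most
$\frac12(3h(V)-t(V))-\frac12\R(V)$. Either $3h(V)-t(V)<0$, or $V$ is in the cone
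and $h(V)\le\mu\sqrt k\|V\|_\Pi$. This proves \eqref{e:penB}. Inequality
\eqref{e:penT} follows from \eqref{e:ht} for the Slope norm on $\re^n$ with
sparsity $o$, since $h(u)-t(u)=2h(u)-\|u\|_\sharp$.
\end{proof}

\subsection{Deterministic bound}

The loss $H$ is a Moreau envelope \cite{moreau}. It is therefore convex and
differentiable. If $\theta$ attains the minimum defining $H(x)$, then
$\nabla H(x)=x-\theta$, and this vector is a subgradient of
$\tau\|\cdot\|_\sharp$ at $\theta$.

\begin{proposition}\label{p:det}
Suppose that the sample is $K$-regular, that $c_\tau\ge4K$ and
$c_\lambda\ge12K$, and that
\begin{equation}\label{e:cond}
q\ge\rho^2\mu^2S,\qquad m\ge\Omega^2,\qquad
5c_\tau\beta^2\le\alpha,\qquad 5c_\lambda L^2\alpha\le1 .
\end{equation}
Then $N(\hat B-B^*)<5a$, where $a=c_\lambda\sigma L\alpha$.
\end{proposition}

\begin{proof}
Suppose not. Let $V$ be the point of the segment $[0,\hat B-B^*]$ with
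$N(V)=5a$. By \eqref{e:cond}, $LN(V)\le\sigma$. Put $z=\zeta-\X V$, so that the
loss at $B^*+V$ is $H(\theta^*+z)$. Let $\theta^*+u$ attain the minimum defining
this value. Then $\nabla H(\theta^*+z)=z-u$.

\emph{The outliers.} Since $z-u$ is a subgradient of $\tau\|\cdot\|_\sharp$ at
$\theta^*+u$,
\[
\|u\|_2^2\le\ip zu+\tau\big(\|\theta^*\|_\sharp-\|\theta^*+u\|_\sharp\big).
\]
By \eqref{e:P3}, \eqref{e:P4} and $LN(V)\le\sigma$, the first term on the right
is at most $2K\sigma\beta M(u)\le\frac12c_\tau\sigma\beta M(u)$. By
\eqref{e:penT} and $\Omega\le\sqrt m$, the second is at most
$c_\tau\sigma\beta(3\|u\|_2-M(u))$. Hence
\[
\tfrac12c_\tau\sigma\beta M(u)\le3c_\tau\sigma\beta\|u\|_2-\|u\|_2^2
\le\tfrac94(c_\tau\sigma\beta)^2 .
\]
With \eqref{e:cond}, this gives
\begin{equation}\label{e:u}
\beta M(u)\le\tfrac92c_\tau\sigma\beta^2\le\sigma\alpha .
\end{equation}

\emph{The parameter.} The objective of \eqref{e:est} at $B^*+\eta V$ is a convex
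function of $\eta$ with a minimizer in $[1,\infty)$. Its left derivative at
$\eta=1$ is therefore nonpositive. The loss contributes $-\ip{z-u}{\X V}$ to this
derivative, and the penalty contributes at least $\lambda(\R(B^*+V)-\R(B^*))$.
Thus
\[
\|\X V\|_2^2\le\ip\zeta{\X V}-\ip u{\X V}+\lambda\big(\R(B^*)-\R(B^*+V)\big).
\]
Let $x=\|V\|_\Pi$. We have $\lambda\mu\sqrt k\le a$ by \eqref{e:cond}, and
$\lambda\R(V)=a(N(V)-x)$ by definition. So \eqref{e:penB} bounds the penalty term
by $a(2x-\frac12N(V))$. By \eqref{e:P1}--\eqref{e:P3}, \eqref{e:u} and
$LN(V)\le\sigma$, each of
\[
x^2-\|\X V\|_2^2,\qquad \ip\zeta{\X V},\qquad -\ip u{\X V}
\]
is at most $K\sigma L\alpha N(V)\le\frac1{12}aN(V)$. Adding these bounds,
\[
x^2\le2ax-\tfrac14aN(V)=2ax-\tfrac54a^2 .
\]
This says $(x-a)^2\le-a^2/4$, a contradiction.
\end{proof}

\subsection{Properties for subgaussian $(X,\xi)$}

Let $(U_i,W_i)_{i\le n}$ be iid copies of a pair $(U,W)$ of centered subgaussian
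variables, not necessarily independent of each other. The inequalities of
Hoeffding and Bernstein \cite[Sections 2.5--2.8]{V}, in moment form, state that
for $u\in\re^n$, $m\ge1$ and $1\le q\le n$,
\begin{equation}\label{e:scalar}
\Big|\sum_iu_iU_i\Big|_m\lesssim\sqrt m\,\|u\|_2|U|_{\psi_2},\qquad
\Big|\frac1n\sum_iU_iW_i-\E UW\Big|_q\lesssim\sqrt{\frac qn}\,|U|_{\psi_2}|W|_{\psi_2}.
\end{equation}

\begin{proposition}\label{p:prob}
There is an absolute constant $K\ge1$ such that, if $100S\le q\le\min\{m,n\}$ and
$m\ge32\log(2n)$, then the sample is $K$-regular with probability at least
$1-4e^{-q}$.
\end{proposition}

\begin{proof}
Corollary~\ref{c:sample} in the Appendix states that random seminorms $F$ on
$\re^p$ and $G$ on $\re^n$ satisfy
\begin{align}
|F(V)|_q\le b\|V\|_\Pi\ \text{ for all }V
&\quad\Longrightarrow\quad\big|\sup\nolimits_{N(V)\le1}F(V)\big|_q\lesssim b,\label{e:TN}\\
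|G(u)|_m\le b\|u\|_2\ \text{ for all }u
&\quad\Longrightarrow\quad\big|\sup\nolimits_{M(u)\le1}G(u)\big|_m\lesssim b.\label{e:TM}
\end{align}
Let $Q(V,W)=\ip{\X V}{\X W}-\E\ip XV\ip XW$. For fixed $V,W,u$, the bounds
\eqref{e:scalar} and $\E[\xi X]=0$ give
\begin{align*}
|Q(V,W)|_q&\lesssim L^2\alpha\|V\|_\Pi\|W\|_\Pi, &
|\ip\zeta{\X V}|_q&\lesssim\sigma L\alpha\|V\|_\Pi,\\
|\ip u{\X V}|_m&\lesssim L\beta\|u\|_2\|V\|_\Pi, &
|\ip u\zeta|_m&\lesssim\sigma\beta\|u\|_2 .
\end{align*}
Apply \eqref{e:TN} and \eqref{e:TM} to the two linear forms on the right. For the
two bilinear forms on the left, first fix $V$ and take the supremum over $W$ by
\eqref{e:TN}, or over $u$ by \eqref{e:TM}. The result is a random seminorm in
$V$, to which \eqref{e:TN} applies because $|\cdot|_q\le|\cdot|_m$.

The suprema of the four forms over the unit balls of $N$ and $M$ therefore have
$L^q$ norms at most a constant times $L^2\alpha$, $\sigma L\alpha$, $L\beta$ and
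$\sigma\beta$. By Markov's inequality, each exceeds $e$ times this bound with
probability at most $e^{-q}$. Homogeneity gives \eqref{e:P1}--\eqref{e:P4}.
\end{proof}

\subsection{End of the proof}\label{ss:end}

Take $C_0=12K$ and, for a constant $C_1\ge10$,
\[
q=\lceil C_1^2n\rate^2\rceil,\qquad m=\lfloor\alpha n/(5c_\tau)\rfloor .
\]
Then $5c_\tau\beta^2\le\alpha$. Since $\rho\mu\ge1$ and $S\ge\log2$, we also have
\[
q\ge100\rho^2\mu^2S\ge100S,\qquad q\ge\log(4/\delta),\qquad
C_1\rate\le\alpha\le2C_1\rate .
\]
In particular $\alpha n\ge C_1\big(\sqrt{n\log2}+o\log(n/o)\big)$. As $o\le n/2$,
we can fix $C_1$, depending only on $c_\tau$ and $A$, so that $m\ge\Omega^2$ and
$m\ge32\log(2n)$.

Now let $c=1/(10C_1\max\{c_\lambda,c_\tau\})$. The hypothesis $L^2\rate\le c$
gives $5c_\lambda L^2\alpha\le1$ and $5c_\tau\alpha\le1$. The latter implies
$q=\alpha^2n\le\min\{m,n\}$. Propositions~\ref{p:prob} and~\ref{p:det} both
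apply, so $N(\hat B-B^*)<5a\le10C_1c_\lambda\sigma L\rate$ with probability at
least $1-\delta$. Since $\|\cdot\|_\Pi\le N$ and $\lambda\R\le aN$, both bounds
follow. The event does not involve $\theta^*$, so the adversary is arbitrary.
\qed

\section{Proof of Proposition~\ref{p:example}}\label{s:example}

Let $0<\kappa\le1/2$. Let the first coordinate of $X$ equal $\pm\kappa^{-1/2}$
with probability $\kappa/2$ each, and $0$ otherwise. Let the other coordinates be
independent random signs, and let $\xi$ be an independent symmetric variable with
$\sigma=1$. Then $X$ is isotropic, so $\rho=\mu=1$. The first coordinate has the
largest $\psi_2$ norm, namely $(\kappa\log(1+1/\kappa))^{-1/2}$. By Hoeffding's
inequality, Assumption~\ref{a:sg} holds with $L$ an absolute multiple of this
number, and $L\to\infty$ as $\kappa\to0$. Implied constants below may depend on
$c_\lambda,c_\tau,A$.

By Markov's inequality, with probability at least $1/2$ the vector $\X e_1$ has
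at most $2\kappa n$ nonzero entries. Use
$\sum_{i\le j}\omega_i\le j\sqrt{\log(eAn/j)}$, whose right side increases on
$(0,n]$. On this event,
\[
\tau\|\X e_1\|_\sharp\le2c_\tau\sqrt{\kappa\log(eA/(2\kappa))}\lesssim1/L .
\]
Every gradient of $H$ is a subgradient of $\tau\|\cdot\|_\sharp$. Hence the
derivative of the loss in the direction $e_1$ is everywhere at most
$\tau\|\X e_1\|_\sharp$ in absolute value.

Suppose that $\|\hat B-be_1\|_2<b/3$. Then $\hat B_1>2b/3$, all other coordinates
are smaller than $b/3$ in absolute value, and $\|\hat B\|_2<4b/3$. The derivative
of $\R$ at $\hat B$ in the direction $e_1$ therefore exists. For the three
penalties it equals $1$, $\sqrt{\log(Ap)}$ and $\hat B_1/\|\hat B\|_2\ge1/2$. In
each case the derivative of $\lambda\R$ is $\gtrsim L\sqrt{S/n}$. Stationarity
forces $L\sqrt{S/n}\lesssim1/L$, which fails if $n\le c''L^4S$ with $c''$ small.
\qed

\section{Appendix: the sampling lemma}

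\begin{lemma}\label{l:sample}
Let $\|\cdot\|$ be the seminorm of a positive semidefinite quadratic form on
$\re^P$, with $\|e_j\|\le\rho$ for all $j$. Let $q\ge32\log(2P)$ be an integer,
and let $F$ be a random seminorm such that $|F(v)|_q\le b\|v\|$ for every fixed
$v$. Then there is a random variable $Y$ with $|Y|_q\le b$ such that, almost
surely,
\[
F(v)\le4e^4\,Y\Big(\|v\|+\frac\rho{\sqrt q}\|v\|_\sharp\Big)
\qquad\text{for all }v\in\re^P .
\]
\end{lemma}

\begin{proof}
We may take $A=2$, which gives the smallest Slope norm. Define a probability
$\pi$ on the integer multiples of the coordinate vectors by
\[
\pi(0)=\tfrac12,\qquad \pi(\pm\ell e_j)=\frac{2^{-\ell}}{4P}
\quad(\ell\ge1,\ j\le P).
\]
For a tuple $w=(w_1,\dots,w_q)$ of such atoms, let $\bar w$ be their average and
$G(w)=F(\bar w)/\|\bar w\|$. If $\|\bar w\|=0$, then $F(\bar w)=0$ almost surely,
and we set $G(w)=0$. There are countably many tuples, so this discards one null
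set. Put
\[
Y^q=\sum_w\pi(w_1)\cdots\pi(w_q)\,G(w)^q .
\]
Then $\E Y^q\le b^q$. From now on the realization of $F$ is fixed.

Let $v\ne0$, and label the coordinates so that $|v_1|\ge\dots\ge|v_P|$. Put
$\ell_j=\lceil\omega_j\rceil\le2\omega_j$, and scale $v$ so that
$\sum_j\ell_j|v_j|=1$. Then $|v_j|\le1/j$ and $\|v\|_\sharp\ge1/2$. Let $\nu$
give mass $|v_j|/\ell_j$ to the atom $\operatorname{sign}(v_j)\ell_je_j$, and the
remaining mass to $0$. Draw $w_1,\dots,w_q$ independently from $\nu$. Then
\[
\E_\nu w_1=v,\qquad \E_\nu\|w_1\|_2^2=1,\qquad
\E_\nu\|\bar w\|^2\le\|v\|^2+\rho^2/q .
\]
At the $j$th atom, $\nu/\pi\le2\cdot2^{\ell_j}(2P/j)\le2e^{2\ell_j^2}$, and at
$0$ we have $\nu/\pi\le2$. So the likelihood ratio
$f(w)=\prod_i\nu(w_i)/\pi(w_i)$ is at most $\prod_i2e^{2\|w_i\|_2^2}$. Since
$8\ell_j^2\le32\log(2P)\le q$, and $e^x\le1+2x$ on $[0,1]$,
\[
\E_\nu f^{4/q}\le16\big(\E_\nu e^{8\|w_1\|_2^2/q}\big)^q
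\le16(1+16/q)^q\le(2e^4)^4 .
\]
Also $\E_\nu[G^q/f]\le Y^q$. By Jensen's inequality, and then H\"older's
inequality with $1/q+1/4+1/2\le1$,
\begin{align*}
F(v)\le\E_\nu F(\bar w)
&=\E_\nu\big[Gf^{-1/q}\cdot f^{1/q}\cdot\|\bar w\|\big]\\
&\le\big(\E_\nu[G^q/f]\big)^{1/q}\big(\E_\nu f^{4/q}\big)^{1/4}
\big(\E_\nu\|\bar w\|^2\big)^{1/2}
\le2e^4\,Y\big(\|v\|+\rho/\sqrt q\big).
\end{align*}
As $1\le2\|v\|_\sharp$, this is the claim.
\end{proof}

\begin{corollary}\label{c:sample}
Implication \eqref{e:TM} holds if $m\ge32\log(2n)$. Implication \eqref{e:TN}
holds for each of the three penalties if $q\ge100S$.
\end{corollary}

\begin{proof}
For \eqref{e:TM}, apply the lemma to the Euclidean norm on $\re^n$ with exponent
$m$. For the Slope and $\ell_1$ penalties, apply it to $\|\cdot\|_\Pi$ on
$\re^p$, noting that $S\ge\log(2p)$. In the $\ell_1$ case take $A=2$ and use
$\|v\|_\sharp\le\sqrt{\log(2p)}\,\|v\|_1$.

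For the nuclear norm, let $E_1,\dots,E_P$ be the matrices $xy^\top$ with $x$ and
$y$ in $1/4$-nets of the two unit spheres. We can take $P\le9^D$, and then
$\log(2P)\le3D\le3S$. The nets give
$\|W\|_{\mathrm{op}}\le2\max_j|\ip W{E_j}|$ for all $W$ \cite[Section 4.4]{V}. By
duality, every matrix $V$ equals $Tv:=\sum_jv_jE_j$ for some $v$ with
$\|v\|_1\le2\|V\|_\nuc$. Apply the lemma with $A=2$ to $F(Tv)$ and $\|Tv\|_\Pi$,
and use $\|v\|_\sharp\le2\sqrt{3D}\,\|V\|_\nuc$.
\end{proof}

\end{document}
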